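\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=3.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{problem}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{Theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\ee}{\varepsilon}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\cn}{\mathcal{N}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Clique transversals of graphs with large maximal cliques]{Nearly sharp estimates for clique
transversals of graphs with large maximal cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
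Let $\tau(G)$ be the least size of a set of vertices that meets every maximal clique of an
$n$-vertex graph $G$. Erd\H{o}s, Gallai and Tuza showed that if all maximal cliques have at least
$k$ vertices, then $n-\tau(G)$ is at least of order $\sqrt{kn}$. We prove that, for \emph{every}
$2\le k\le n$, this is sharp up to a factor polylogarithmic in $n/k$. This answers their question
about the least clique size $k_c(n)$ that forces $\tau(G)<(1-c)n$: it equals $c^2n$ up to a factor
polylogarithmic in $1/c$. The previous lower bound was $n^{\Omega(1/\log\log n)}$. The construction
iterates two operations, both of which are analyzed by a conditional concentration inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

\subsection{Motivation}
A \emph{clique transversal} of a graph $G$ is a set of vertices that meets every inclusion-maximal
clique of $G$. The least size of a clique transversal is denoted by $\tau(G)$. Large cliques should
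be easier to meet than small ones, and the basic result in this direction is due to Erd\H{o}s,
Gallai and Tuza \cite{EGT92}. We state it in a slightly weakened form.

\begin{Theorem}[\cite{EGT92}]
If $G$ has $n$ vertices and each of its maximal cliques has at least $k\ge2$ vertices, then
\begin{equation}\label{e1.1}
\tau(G)\le n-\sqrt{(k-1)n}+1.
\end{equation}
\end{Theorem}

The proof takes a few lines; see Subsection \ref{sub6.5}. One might expect that far smaller cliques
than \eqref{e1.1} requires would suffice to save a fixed proportion of the vertices. This leads to
the following problem, which is the second part of Problem 611 in \cite{Bl}.

\begin{problem}[Erd\H{o}s, Gallai and Tuza]\label{pr1.1}
Given $0<c<1$, estimate the least integer $k_c(n)$ such that every $n$-vertex graph $G$ whose
maximal cliques all have at least $k_c(n)$ vertices satisfies $\tau(G)<(1-c)n$.
\end{problem}

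The bounds known from \cite{EGT92} are
\begin{equation}\label{e1.2}
n^{c'/\log\log n}\le k_c(n)\le (c^2+o(1))\,n,
\end{equation}
where $c'>0$ depends on $c$. The purpose of this paper is to show that the truth is near the upper
end, both in its dependence on $n$ and in its dependence on $c$. (Logarithms are to base $2$, and
$[n]\coloneqq\{1,\dots,n\}$.)

\subsection{The main estimate}
For integers $n\ge k\ge2$, let $f(n,k)$ be the minimum of $n-\tau(G)$ over all $n$-vertex graphs $G$
whose maximal cliques all have at least $k$ vertices. Note that $n-\tau(G)$ is the largest size of a
set of vertices that contains no maximal clique of $G$.

\begin{thm}\label{t1.2}
There is an absolute constant $C$ such that for all integers $n\ge k\ge2$,
\begin{equation}\label{e1.3}
\sqrt{(k-1)n}-1\le f(n,k)\le C\sqrt{kn}\,\log^9(2n/k).
\end{equation}
\end{thm}

The left inequality is \eqref{e1.1}, and the right one is new. It is essential that the loss depends
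only on the ratio $n/k$, since this is what answers Problem \ref{pr1.1}.

\begin{cor}\label{c1.3}
There is an absolute constant $C'$ such that for every $0<c<1$ and all sufficiently large $n$,
\begin{equation}\label{e1.4}
\frac{c^2\,n}{C'\log^{18}(2/c)}\le k_c(n)\le c^2n+5.
\end{equation}
\end{cor}

Some logarithmic factor is needed in \eqref{e1.3}, because $f(n,2)$ has order $\sqrt{n\log n}$
\cite{JMRS21,Kim95}. We do not determine the correct power of the logarithm for other values of $k$.

\subsection{Basic steps of the proof}
We pass to complements and work with maximal independent sets. The first step produces a building
block with fixed, though poor, constants. It is important for the second step that this block is
bipartite and is available at every scale.

\begin{thm}\label{t1.4}
There is an absolute constant $0<\ee\le1/2$ with the following property. For every positive integer
$N$ there is a bipartite graph with two sides of the same size $z$, where $N\le z\le N/\ee$, such that
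\begin{enumerate}
\item[(i)] every maximal independent set has at least $\ee z$ vertices, and
\item[(ii)] every set of at most $\ee z$ vertices is disjoint from some maximal independent set.
\end{enumerate}
\end{thm}

The difficulty lies in (ii), where the set to be avoided is arbitrary. It may be spread evenly, or it
may be concentrated on any small part of the construction. We handle this with the
\emph{conditional concentration} principle of Dodos, Tyros and Valettas \cite{DTV21}, which extends
earlier work in \cite{DKT16}. The principle says that an arbitrary function of many nearly independent
blocks of variables becomes nearly constant when it is conditioned on a suitable block. No smoothness
is needed, so it applies to a set chosen by an adversary. We give each vertex many nearly independent
\emph{roles}, and we decide which role to use only after the adversary has moved. This idea drives two
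operations. Alternating them replaces a loss $s$ in all relevant parameters by $(\log s)^{O(1)}$, and
iteration leaves a constant loss.

The second step passes from Theorem \ref{t1.4} to the nearly sharp bound. We place copies of the
building block at the points of a sparse incidence structure, and we give each vertex a role at every
point of a line. Now we need an exponential version of the same principle: a set of density $c$
covers almost all roles at some point, although each vertex has only polylogarithmically many roles
in terms of $1/c$.

\subsection{Related work}
A conjecture attributed to Bollob\'as, Erd\H{o}s and Tuza (see \cite{Er94,CH26}) asserts that
$\tau(G)=o(n)$ whenever all maximal cliques have linear size. Cooper and Hollars \cite{CH26} proved it
for cographs and split graphs, and they gave examples with $\tau(G)=\Omega(n^{1/3}/\log n)$. Theorem
\ref{t1.4} shows that the conjecture fails, and Corollary \ref{c1.3} shows that $\tau(G)/n$ can even
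be arbitrarily close to $1$. The analogous question for cliques of \emph{maximum} size is studied in
\cite{Al21a,BCY26}, and we make no claim about it.

Several features of the proof come from elsewhere. Lemma \ref{l2.1} is a variant of
\cite[Lemma 8.1]{DTV21}, with an expander taking the place of a product structure. The alternation of
two operations, each repairing what the other spoils, is modeled on Dinur's gap amplification
\cite{Di07}. Placing random gadgets on an incidence structure is familiar in Ramsey theory
\cite{DR11,MV24}. The union bound in Subsection \ref{sub6.2} adapts the usual existence proof for
dispersers \cite{Si88}.

\subsection{Organization of the paper}
Part \ref{part1} proves Theorem \ref{t1.4}. Section \ref{sec2} contains the concentration estimate,
Section \ref{sec3} introduces the objects that we iterate, Section \ref{sec4} describes the two
operations, and Section \ref{sec5} carries out the iteration. Part \ref{part2} proves Theorem
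\ref{t1.2} and Corollary \ref{c1.3}. It uses Part \ref{part1} only through the statement of Theorem
\ref{t1.4}.

\part{The building block}\label{part1}

\section{Conditional concentration with few coordinates}\label{sec2}

\subsection{Main result}
Densities, expectations and $L_2$ norms on finite sets refer to the uniform probability measure.

\begin{lem}\label{l2.1}
There is an absolute constant $a$ such that for every integer $\Delta\ge2$ there is an integer
$b=b(\Delta)$, with $2\Delta\le b\le\Delta^a$, having the following property. For every nonempty
finite set $Y$ there are permutations $\pi_{j,x}$ of $Y$, where $j\in[\Delta]$ and $x\in[b]$, such that
the $b$-to-one maps
\[ \varphi_j\colon Y\times[b]\to Y,\qquad \varphi_j(y,x)\coloneqq\pi_{j,x}(y), \]
satisfy the following. If $E\subseteq Y\times[b]$ has density $\mu$, and $\mu_j(y)$ denotes the
density of $E$ in $\varphi_j^{-1}(y)$, then
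\begin{equation}\label{e2.1}
\underset{j\in[\Delta]}{\ave}\ \underset{y\in Y}{\ave}\ \mu_j(y)^2\le\mu^2+\frac{2\mu}{\Delta}.
\end{equation}
\end{lem}

We need expanders of every size, in the following standard form.

\begin{fact}\label{f2.2}
There is a positive integer $r$ such that every nonempty finite set $Y$ has a list of $2^r$
permutations $\sigma$ for which $\|\ave_\sigma\, g\circ\sigma\|_{L_2}\le\frac12\|g\|_{L_2}$ for all
$g\colon Y\to\mathbb{R}$ of mean zero.
\end{fact}

Indeed, for every sufficiently large number of vertices there is a $32$-regular graph whose
nontrivial eigenvalues have absolute value at most $16$ \cite{Al21b}. By K\H{o}nig's theorem, its
adjacency matrix is a sum of $32$ permutation matrices. For the finitely many remaining sizes, take a
high power of the average of the identity and a cyclic shift. Repeating entries makes all lists
equally long.

\subsection{Proof of Lemma \ref{l2.1}}
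Set $t\coloneqq\lceil\log\Delta\rceil$, and let $\mathbb{F}$ be the field with $2^{rt}\ge\Delta$
elements. Index the $t$-fold products of the permutations in Fact \ref{f2.2} as
$(\sigma_e)_{e\in\mathbb{F}}$. The operator $Pg\coloneqq\ave_e\, g\circ\sigma_e$ has norm at most
$1/\Delta$ on functions of mean zero. Set $b\coloneqq|\mathbb{F}|^2$, so that
$2\Delta\le b\le\Delta^{4r}$. Identify $[b]$ with $\mathbb{F}^2$, fix distinct
$\lambda_1,\dots,\lambda_\Delta\in\mathbb{F}$, and put
$\pi_{j,(e,e')}\coloneqq\sigma_{e+\lambda_je'}$.

Let $g_j\coloneqq\mu_j-\mu$ and $\Sigma\coloneqq\sum_j\|g_j\|_{L_2}^2$. If $i\ne j$, then
$e+\lambda_ie'$ and $e+\lambda_je'$ are independent and uniform, so
\[ \langle g_i\circ\varphi_i,\,g_j\circ\varphi_j\rangle=\langle Pg_i,Pg_j\rangle
\le\Delta^{-2}\|g_i\|_{L_2}\|g_j\|_{L_2}. \]
Hence $\|\sum_jg_j\circ\varphi_j\|_{L_2}^2\le2\Sigma$. Since
$\langle\mathbf{1}_E,g_j\circ\varphi_j\rangle=\|g_j\|_{L_2}^2$, the Cauchy--Schwarz inequality gives
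$\Sigma\le\sqrt{\mu}\sqrt{2\Sigma}$. Thus $\Sigma\le2\mu$, which is \eqref{e2.1}. \qed

\section{Nets}\label{sec3}

\subsection{Definitions}
A net is a bipartite graph whose vertices cover points of an external set. Its independent sets
should cover little, and yet they should be able to cover any prescribed small set.

\begin{defn}[Nets]\label{d3.1}
A \emph{net} on a nonempty finite set $M$ consists of the following data.
\begin{enumerate}
\item[(i)] A nonempty finite set $U$ of \emph{elements}, and a set $N(u)\subseteq M$ for each
$u\in U$. Each element $u$ gives two \emph{vertices} $u^1$ and $u^2$, of \emph{polarity} $1$ and $2$.
\item[(ii)] Two symmetric relations, ``\emph{in conflict}'' and ``\emph{paired}'', each of which
holds only between vertices of opposite polarities.
\item[(iii)] A probability measure $w$ on $U$ such that $w(u)=w(v)$ whenever $u^1$ and $v^2$ are
paired. The \emph{weight} of the vertex $u^\sigma$ is $w(u)/2$.
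\end{enumerate}
The net is \emph{uniform} if $w$ is uniform. A set $I$ of vertices is \emph{independent} if it
contains no conflict. For $\sigma\in\{1,2\}$ we write $N_\sigma(I)\coloneqq\bigcup\{N(u):u^\sigma\in I\}$.
\end{defn}

\begin{defn}[Parameters]\label{d3.2}
The \emph{size} of a net is $|U|/|M|$. Its \emph{coverage} is the largest density of
$N_1(I)\cap N_2(I)$ in $M$, over all independent sets $I$. A \emph{solution} is a maximal independent
set $I$ such that
\begin{enumerate}
\item[(a)] every vertex of $I$ is paired with exactly one vertex of $I$, and
\item[(b)] $N_1(I)=N_2(I)$; we say that $I$ \emph{covers} the points of this set.
\end{enumerate}
The net is \emph{$(\gamma,\theta)$-reliable} if for every $E\subseteq M$ of density at most $\gamma$
and every set $S$ of vertices of weight at most $\theta$, some solution is disjoint from $S$ and
covers all points of $E$.
\end{defn}

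A solution is nonempty, so by (a) it contains vertices of both polarities.

\subsection{Selectors}
Let $X$ be a finite set, and let $1\le K\le|X|$. The \emph{$K$-selector on $X$} has the elements
$(s,x)\in[K]\times X$. The vertices $(s,x)^1$ and $(s',x')^2$ are in conflict if exactly one of the
equalities $s=s'$ and $x=x'$ holds, and they are paired if both hold. The following two properties
are immediate.
\begin{enumerate}
\item[($\mathcal{S}$1)] In an independent set, at most $K$ members of $X$ occur with both polarities.
\item[($\mathcal{S}$2)] If $x_1,\dots,x_K\in X$ are distinct, then
$\{(s,x_s)^\sigma:s\in[K],\ \sigma\in\{1,2\}\}$ is a maximal independent set that satisfies (a).
\end{enumerate}

\subsection{Blow-ups}
Given a net, let $r(u)$ be positive integers such that $r(u)=r(v)$ whenever $u^1$ and $v^2$ are
paired. The corresponding \emph{blow-up} is the uniform net with elements $(u,x)$, where
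$x\in[r(u)]$, and with $N(u,x)\coloneqq N(u)$. The vertices $(u,x)^1$ and $(v,x')^2$ are
\begin{enumerate}
\item[---] in conflict if $u^1,v^2$ are in conflict, or if $u^1,v^2$ are paired and $x\ne x'$;
\item[---] paired if $u^1,v^2$ are paired and $x=x'$.
\end{enumerate}
Given a set $S$ of vertices of the blow-up, call an original vertex \emph{dead} if at least half of
its copies lie in $S$.

\begin{lem}\label{l3.3}
A blow-up does not increase the coverage. Moreover, if a solution $I$ of the original net has no dead
vertex, then the blow-up has a solution that is disjoint from $S$ and covers the same points as $I$.
\end{lem}

\begin{proof}
Independent sets of the blow-up project to independent sets, which gives the first assertion. For
each two paired vertices $u^1,v^2\in I$, choose $x$ such that neither $(u,x)^1$ nor $(v,x)^2$ is in
$S$, and take these two vertices. The resulting set is independent and satisfies (a) and (b). Every
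other copy of $u^1$ is in conflict with $(v,x)^2$, and likewise for $v^2$. Every copy of a vertex
outside $I$ is in conflict with a chosen vertex, because $I$ is maximal. So the set is maximal.
\end{proof}

\begin{cor}\label{c3.4}
If a net is $(\gamma,\theta)$-reliable and $m\ge|U|$ is an integer, then some blow-up of it has
between $m$ and $2m$ elements and is $(\gamma,\theta/4)$-reliable.
\end{cor}

\begin{proof}
Take $r(u)\coloneqq\lfloor m\,w(u)\rfloor+1$. A set $S$ of weight at most $\theta/4$ in the blow-up
has at most $\theta m$ vertices. A dead vertex $u^\sigma$ has at least $m\,w(u)/2$ copies in $S$, so
the dead vertices have total weight at most $|S|/m\le\theta$. Now apply Lemma \ref{l3.3}.
\end{proof}

\section{The two operations}\label{sec4}

\subsection{Subdivision}
The first operation can increase $\gamma$, and it roughly halves the size of a large net. The price
is paid in $\theta$.

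\begin{prop}[Subdivision]\label{p4.1}
Let $0<\eta\le1/4$, let $\Delta\ge1/\eta$ be an integer, and set $b\coloneqq b(\Delta)$. Let $\cn'$ be
a $(\gamma',\theta')$-reliable net on $Y$, with size at most $\rho$ and coverage at most $\kappa$.
Then there is a net on $Y\times[b]$, with size at most $\rho/2+\Delta b$ and coverage at most
$\kappa+2\eta$, which is $(\gamma,\theta)$-reliable whenever
\begin{equation}\label{e4.1}
\gamma\le\min\Big\{\frac1\Delta,\ \frac{\eta^3\Delta\gamma'}{18}\Big\}
\quad\text{and}\quad
\theta\le\min\Big\{(1-\eta)^2\theta',\ \frac{\eta^2\gamma'}{12b^2}\Big\}.
\end{equation}
\end{prop}

\begin{proof}
Denote the data of $\cn'$ by $U',N',w'$. Let $\varphi_1,\dots,\varphi_\Delta$ be given by Lemma
\ref{l2.1} for $Y$. Set $K\coloneqq\lceil\eta b\rceil$, so that $K\le2\eta b\le b$.

\emph{The construction.} For each $j\in[\Delta]$, \emph{layer $j$} consists of
\begin{enumerate}
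\item[---] a copy of $\cn'$, in which $u$ now has the set $\varphi_j^{-1}(N'(u))$, and
\item[---] for each $y\in Y$, a $K$-selector on $\varphi_j^{-1}(y)$, in which $(s,x)$ has the set $\{x\}$.
\end{enumerate}
Conflicts and pairs inside each copy and each selector are retained. We add the following conflicts
between vertices of opposite polarities. Any two such vertices in different layers are in conflict.
Within a layer, a vertex of $u\in U'$ is in conflict with a vertex of the selector of $y$ if
$y\in N'(u)$. Each copy of $u$ has measure $(1-\eta)w'(u)/\Delta$, and the remaining mass $\eta$ is
spread uniformly over the elements of the selectors. The size is at most
$\Delta\rho/b+\Delta K\le\rho/2+\Delta b$.

\emph{Coverage.} An independent set $I$ containing both polarities lies in a single layer $j$. Let
$x\in N_1(I)\cap N_2(I)$, and choose two vertices of $I$ of opposite polarities that witness this.
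They cannot be one from the copy of $\cn'$ and one from a selector, since they would be in conflict.
The points with both witnesses in the copy have density at most $\kappa$. By ($\mathcal{S}$1), the
points with both witnesses in a selector have density at most $K/b\le2\eta$.

\emph{Reliability.} Let $E$ have density at most $\gamma$, and let $S$ have weight at most $\theta$.
Choose $j\in[\Delta]$ uniformly at random. Call $y\in Y$ \emph{overloaded} if
$|E\cap\varphi_j^{-1}(y)|>K$, and \emph{damaged} if its selector in layer $j$ meets $S$. An overloaded
$y$ has $\mu_j(y)>\eta$. So, by \eqref{e2.1} and \eqref{e4.1}, the expected density of overloaded
points is at most
\[ \eta^{-2}\Big(\gamma^2+\frac{2\gamma}{\Delta}\Big)\le\frac{3\gamma}{\eta^2\Delta}\le\frac{\eta\gamma'}{6}. \]
A selector has at most $2b^2$ vertices, so the expected density of damaged points is at most
$2b^2\theta/\eta\le\eta\gamma'/6$. Finally, let $S_j$ be the set of vertices of $\cn'$ whose copy in
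layer $j$ is in $S$. Its expected weight in $\cn'$ is at most $\theta/(1-\eta)\le(1-\eta)\theta'$.

Since $\eta/3+\eta/3+(1-\eta)<1$, Markov's inequality yields a $j$ for which the overloaded points and
the damaged points each have density at most $\gamma'/2$, and $S_j$ has weight at most $\theta'$.
Let $I'$ be a solution of $\cn'$ that avoids $S_j$ and covers all these points. Let $I$ consist of the
copy of $I'$ in layer $j$ together with, for each $y$ not covered by $I'$, a set as in
($\mathcal{S}$2) whose $K$ points include $E\cap\varphi_j^{-1}(y)$.

Then $I$ is independent, avoids $S$, satisfies (a) and (b), and covers $E$. Every vertex of another
layer is in conflict with a vertex of $I$, because $I'$ contains both polarities. So is every vertex
in the selector of a point covered by $I'$, because $I'$ covers that point in both polarities. The
remaining vertices are handled by the maximality of $I'$ and by ($\mathcal{S}$2). Thus $I$ is a
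solution.
\end{proof}

\subsection{Sharing}
The second operation increases $\theta$ by a factor of our choice. The resulting loss in $\gamma$
does not depend on that factor.

\begin{prop}[Sharing]\label{p4.2}
Let $0<\eta\le1/4$, let $\Delta\ge2$ be an integer, and set $b\coloneqq b(\Delta)$ and
$m\coloneqq\lceil\Delta/\eta\rceil$. Let $\cn'$ be a uniform $(\gamma',\theta')$-reliable net on $Y$,
with size at most $\rho$ and coverage at most $\kappa$. Then there is a net on $Y\times[m]$, with size
at most $b\,m^{2\Delta}(\rho+1)$ and coverage at most $\kappa+6\eta$, which is
$(\gamma,\theta)$-reliable whenever
\begin{equation}\label{e4.2}
\gamma\le\frac{\eta\gamma'}{2}\quad\text{and}\quad
\theta\le\min\Big\{\frac{1}{16m^2},\ \frac{\eta\Delta\theta'}{400}\Big\}.
\end{equation}
\end{prop}

\begin{proof}
Let $U'$ be the set of elements of $\cn'$, and let $\cn''$ be the blow-up of $\cn'$ with $r\equiv b$.
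Let $\pi_{j,x}$ be given by Lemma \ref{l2.1} for the set $U'$. Set $K\coloneqq\lceil\eta m\rceil$, and
note that $\Delta\le\eta m$ and $K\le2\eta m\le m/2$.

\emph{The construction.} There are two kinds of elements. A \emph{shared} element is a triple
$(T,u,x)$, where $T\in\binom{[m]}{\Delta}$ is its \emph{group} and $(u,x)\in U'\times[b]$. If $i$ is
the $j$-th smallest member of $T$, then its \emph{role at $i$} is the element $(\pi_{j,x}(u),x)$ of
$\cn''$. For fixed $T$ and $i\in T$, taking the role at $i$ is a bijection onto the elements of
$\cn''$. A shared vertex has the corresponding vertex of $\cn''$, of the same polarity, as its role.
The set $N(T,u,x)$ consists of all $(y,i)$ such that $i\in T$ and $y$ belongs to the set of the role
at $i$. Two shared vertices are in conflict if their roles are in conflict at some $i$ common to
their groups. Pairing is defined in the same way.

A \emph{mode} is a pair $R=(R_1,R_2)$ of disjoint subsets of $[m]$ of size $\Delta-1$. For each mode
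we take a $K$-selector on $X_R\coloneqq[m]\setminus(R_1\cup R_2)$. Its element $(s,i)$ has the set
$Y\times(R_1\cup R_2\cup\{i\})$. Vertices of opposite polarities in different selectors are in
conflict. A shared vertex with group $T$ and polarity $\sigma$ is in conflict with the vertex
$(s,i)^{3-\sigma}$ of the selector of $R$, unless
\begin{equation}\label{e4.3}
T=R_\sigma\cup\{i'\}\quad\text{for some } i'\in X_R\setminus\{i\}.
\end{equation}
Each of the two kinds of elements carries mass $1/2$, spread uniformly. There are at most
$m^\Delta b|U'|+m^{2\Delta}$ elements, which gives the bound on the size.

\emph{Coverage.} Let $I$ be independent, let $(y,i)\in N_1(I)\cap N_2(I)$, and choose two witnesses of
opposite polarities. For each $i$, the roles at $i$ of the shared vertices of $I$ form an independent
set of $\cn''$. Hence the points with two shared witnesses have density at most $\kappa$.

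If both witnesses lie in selectors, then all selector vertices of $I$ belong to a single mode. By
($\mathcal{S}$1), this case occurs for at most $2\Delta+K$ values of $i$.

In the remaining case, one witness is shared, with polarity $\sigma$, and the other lies in the
selector of some mode $R$. Then \eqref{e4.3} forces $i\in R_\sigma$. It also forces $R_\sigma$ to be
contained in the group of \emph{every} shared vertex of $I$ of polarity $\sigma$. So for each
$\sigma$ this case occurs for at most $\Delta$ values of $i$. Altogether, the coverage is at most
$\kappa+(4\Delta+K)/m\le\kappa+6\eta$.

\emph{Reliability.} Let $E$ have density at most $\gamma$, and let $S$ have weight at most $\theta$.
Let $\mu_{T,\sigma}$ be the density of $S$ among the shared vertices with group $T$ and polarity
$\sigma$. The average of these numbers is at most $2\theta$.

Given a mode $R$ and $i\in X_R$, set $T_\sigma\coloneqq R_\sigma\cup\{i\}$. Taking roles at $i$
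identifies the shared vertices with group $T_1$ and polarity $1$, together with those with group
$T_2$ and polarity $2$, with the vertices of $\cn''$. Since $T_1\cap T_2=\{i\}$, this identification
preserves conflicts and pairs in both directions. We call these shared vertices the
\emph{$(R,i)$-copy} of $\cn''$. Let $\delta(R,i)$ be the proportion of vertices of $\cn'$ that are dead
with respect to the part of $S$ in this copy.

Choose $R$, and then $i\in X_R$, uniformly at random. For each $\sigma$ the group $T_\sigma$ is
uniform and, given $T_\sigma$, the index $i$ is uniform in $T_\sigma$. Apply \eqref{e2.1} to the part
of $S$ with group $T_\sigma$ and polarity $\sigma$, and write $\mu=\mu_{T_\sigma,\sigma}$. A vertex
$u^\sigma$ is dead exactly when $\mu_j(u)\ge1/2$, where $j$ is the rank of $i$ in $T_\sigma$. Thus,
given $T_\sigma$, the expected proportion of dead vertices of polarity $\sigma$ is at most
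$4(\mu^2+2\mu/\Delta)$. This is at most $12\mu/\Delta$ if $\mu\le1/\Delta$. The probability that
$\mu_{T_\sigma,\sigma}>1/\Delta$ for some $\sigma$ is at most $4\theta\Delta$. Therefore, by Markov's
inequality and \eqref{e4.2},
\begin{equation}\label{e4.4}
\mathbb{P}\big(\delta(R,i)>\theta'\big)\le4\theta\Delta+\frac{24\theta}{\Delta\theta'}\le\frac{\eta}{8}.
\end{equation}
It follows that, with probability at least $3/4$, at most $\eta m/2$ indices $i\in X_R$ satisfy
$\delta(R,i)>\theta'$. Each selector has at most $m^2$ vertices, so the selector of $R$ meets $S$ with
probability at most $2\theta m^2\le1/8$. Fix a mode $R$ that is good in both respects.

By \eqref{e4.2}, the set $E$ has density greater than $\gamma'$ in $Y\times\{i\}$ for at most
$\eta m/2$ indices $i$. Choose distinct $i_1,\dots,i_K\in X_R$ that include all exceptional indices of
these two types lying in $X_R$. Let $J$ be the corresponding set from ($\mathcal{S}$2), and set
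$Q\coloneqq R_1\cup R_2\cup\{i_1,\dots,i_K\}$.

By ($\mathcal{S}$2) and \eqref{e4.3}, the vertices outside $J$ that have no conflict with $J$ are
exactly those of the $(R,i)$-copies with $i\notin Q$. There are no conflicts or pairs between two
different such copies, because $R_1\cap R_2=\emptyset$. By Lemma \ref{l3.3}, each of these copies has
a solution that avoids $S$ and covers $\{y:(y,i)\in E\}$. Let $I$ be the union of $J$ and these
solutions. It is a maximal independent set that avoids $S$ and satisfies (a). The unused roles of its
shared vertices contribute only points of $Y\times Q$, and $J$ covers all of $Y\times Q$ in both
polarities. Hence $I$ satisfies (b) and covers $E$.
\end{proof}

\section{Proof of Theorem \ref*{t1.4}}\label{sec5}

\subsection{Combining the operations}
The next two lemmas hold for every sufficiently large absolute constant $A$, and we fix one.

\begin{lem}[Doubling]\label{l5.1}
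Let $0<\eta\le1/4$, $0<t\le\eta^A$ and $\rho\ge1$. Suppose that there is a $(t,t)$-reliable net on $M$
with size at most $\rho$ and coverage at most $\kappa$. Then there is a $(2t,2t)$-reliable net with
size at most $\exp(\eta^{-A})\rho$ and coverage at most $\kappa+8\eta$. It is a net on $F|M|$ points,
where $F\le\eta^{-A}$ depends only on $\eta$.
\end{lem}

\begin{proof}
Apply Proposition \ref{p4.1} with $\Delta_1\coloneqq\lceil72\eta^{-4}\rceil$ and
$b_1\coloneqq b(\Delta_1)$, and then apply Corollary \ref{c3.4} so as to at most double the number of
elements. Provided that $4t/\eta\le1/\Delta_1$, we obtain a uniform net that is
$\big(4t/\eta,\ \eta^2t/(48b_1^2)\big)$-reliable. Next apply Proposition \ref{p4.2} with
$\Delta_2\coloneqq\lceil38400\,b_1^2\eta^{-3}\rceil$ and $m\coloneqq\lceil\Delta_2/\eta\rceil$. The
result is $(2t,2t)$-reliable, provided that $2t\le1/(16m^2)$. The numbers
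$\Delta_1,b_1,\Delta_2,b(\Delta_2)$ and $m$ are all at most $\eta^{-O(1)}$. So both provisos and the
stated bounds hold when $A$ is large, with $F=b_1m$.
\end{proof}

\begin{lem}[Shrinking]\label{l5.2}
For every integer $L\ge2$ there is an integer $b_L$, with $L\le b_L\le L^A$, having the following
property. Suppose that there is a $\big(\frac{1}{2b_L},\frac{1}{2b_L}\big)$-reliable net on $M$ with
size at most $\rho$ and coverage at most $\kappa$. Then for every integer $0\le i\le L$ there is an
$(L^{-A},L^{-A})$-reliable net on $b_L^i|M|$ points, with size at most $2^{-i}\rho+L^A$ and coverage
at most $\kappa+2/L$.
\end{lem}

\begin{proof}
Set $\eta\coloneqq L^{-2}$, $\Delta\coloneqq18L^6$, $b_L\coloneqq b(\Delta)$,
$\gamma\coloneqq1/(2b_L)$ and $\theta\coloneqq\eta^2\gamma/(12b_L^2)$. Apply Proposition \ref{p4.1}
$i$ times, always with $\gamma'=\gamma$. This is allowed because $\eta^3\Delta=18$. The resulting net
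is $(\gamma,(1-\eta)^{2i}\theta)$-reliable, and $(1-\eta)^{2L}\ge1/4$. Its size is at most
$2^{-i}\rho+2\Delta b_L$, and its coverage is at most $\kappa+2\eta L$.
\end{proof}

\subsection{The iteration}
An \emph{$s$-net} is a $(1/s,1/s)$-reliable net of size at most $s$.

\begin{lem}\label{l5.3}
There is an absolute constant $B\ge1$ such that the following holds for all sufficiently large $s$.
If there is an $s$-net on $M$ with coverage at most $\kappa$, then there is a $(\log s)^B$-net on
$F(s)|M|$ points with coverage at most $\kappa+10/\log s$. Here $F(s)\le\exp((\log s)^B)$ depends only
on $s$.
\end{lem}

\begin{proof}
Set $\eta\coloneqq(\log s)^{-2}$ and $L\coloneqq\lceil(\log s)^{2A+2}\rceil$. Starting with $t=1/s$,
apply Lemma \ref{l5.1} as long as $t\le\eta^A$. This takes at most $\log s$ steps. The resulting net
is $(\eta^A,\eta^A)$-reliable, its coverage is at most $\kappa+8/\log s$, and its size is at most
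$s\exp(\eta^{-A}\log s)\le2^L$. Since $b_L\ge L\ge\eta^{-A}$, we may apply Lemma \ref{l5.2} with
$i=L$. We obtain a $(1+L^A)$-net with coverage at most $\kappa+10/\log s$. The number of points has
been multiplied by a factor that depends only on $s$ and is at most $\eta^{-A\log s}L^{AL}$.
\end{proof}

\begin{prop}\label{p5.4}
There is a positive integer $s_0$ such that for every sufficiently large $N$ there is an $s_0$-net
with coverage at most $1/2$ on a set $M$ with $N\le|M|\le2N$.
\end{prop}

\begin{proof}
Choose $s_0$ so that for all $s\ge s_0$ Lemma \ref{l5.3} applies, $(\log s)^B\le\sqrt s$, and
$10/\log s\le1/8$. Starting from an $s$-net, apply that lemma repeatedly until the parameter drops
below $s_0$. The logarithm of the parameter is at least halved at each step. Hence the coverage grows
by at most $1/4$ in total, and the number of points is multiplied by a factor
$P(s)\le\exp(2(\log s)^B)$ that depends only on $s$.

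Let $N$ be large, and set $L\coloneqq\lceil\log N\rceil$ and $s\coloneqq2L^A$. Then $1\le P(s)\le N$.
Let $i\le L$ be the largest integer with $b_L^i\le N/P(s)$, and set
$h\coloneqq\lceil N/(P(s)b_L^i)\rceil$. Then $h\le b_L$ and $N\le h\,b_L^iP(s)\le2N$.

On a set of $h$ points, consider the net with a single element $u$, where $N(u)=\emptyset$ and
$u^1,u^2$ are paired and not in conflict. Its size is at most $1$ and its coverage is $0$. It is
$\big(\frac{1}{2b_L},\frac{1}{2b_L}\big)$-reliable, since the only admissible sets $E$ and $S$ are
empty. Lemma \ref{l5.2} turns it into an $s$-net on $h\,b_L^i$ points with coverage at most
$2/L\le1/4$. The iteration above completes the proof.
\end{proof}

\subsection{Completion of the proof}
Let $N$ be large, and take the net given by Proposition \ref{p5.4}. By Corollary \ref{c3.4}, we may
replace it by a uniform $\big(\frac1{s_0},\frac1{4s_0}\big)$-reliable net with coverage at most $1/2$
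and $s_0|M|\le|U|\le2s_0|M|$.

Define a graph $G$ as follows. It contains the vertices of the net, with the conflicts as edges. For
each $p\in M$ it also has two adjacent vertices $p^1$ and $p^2$. Finally, $u^\sigma$ is adjacent to
$p^\sigma$ whenever $p\in N(u)$. The sets $\{u^1:u\in U\}\cup\{p^2:p\in M\}$ and
$\{u^2:u\in U\}\cup\{p^1:p\in M\}$ form a bipartition. Both have size $z\coloneqq|U|+|M|$, and
$|M|\le z\le3s_0|M|$.

Let $J$ be a maximal independent set of $G$, and let $I$ be its part in the net. If
$p\notin N_\sigma(I)$, then $J$ contains either $p^\sigma$ or its neighbor $p^{3-\sigma}$. The bound on
the coverage therefore gives $|J|\ge|M|/2$.

Now let $S$ be a set of at most $|M|/(2s_0)$ vertices of $G$, and let $E$ consist of the points $p$
with $p^1\in S$. Then $E$ has density at most $1/s_0$, and the part of $S$ in the net has weight at
most $1/(4s_0)$. So some solution $I$ avoids $S$ and covers $E$. By (b), the set
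$I\cup\{p^1:p\notin N_1(I)\}$ is a maximal independent set of $G$, and it avoids $S$.

Thus Theorem \ref{t1.4} holds for large $N$ with any $\ee\le1/(6s_0^2)$. For the finitely many
remaining values of $N$, take a perfect matching with $N$ edges and choose $\ee$ so small that
$\ee N<1$. \qed

\part{The nearly sharp estimate}\label{part2}

\section{Proof of Theorem \ref*{t1.2}}\label{sec6}

\subsection{Numerical parameters}
Set $\nu\coloneqq n/k$. If $\nu$ is bounded by an absolute constant, then the upper bound in
\eqref{e1.3} follows from $f(n,k)\le n$. So we assume that $\nu$ is sufficiently large. With $\ee$ as
in Theorem \ref{t1.4}, set
\begin{equation}\label{e6.1}
m\coloneqq\lceil7\log\nu\rceil,\qquad H\coloneqq2m,\qquad
\Delta\coloneqq\lceil8\ee^{-1}H^3\log\nu\rceil.
\end{equation}
Apply Theorem \ref{t1.4} with $N=\lceil k/(\ee(H-1))\rceil$. We obtain a bipartite graph $G$ with
sides $Z\times\{1\}$ and $Z\times\{2\}$, where $|Z|=z$. The number $g\coloneqq(H-1)z$ satisfies
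\begin{equation}\label{e6.2}
k/\ee\le g\le2Hk/\ee^2.
\end{equation}
By Bertrand's postulate there is a prime $q$ with
\begin{equation}\label{e6.3}
\tfrac32\Delta\sqrt{n/g}\le q\le3\Delta\sqrt{n/g}.
\end{equation}
Since $\nu$ is large, we have $\Delta\le\nu^{1/3}\le q\le\nu$.

\subsection{The construction}\label{sub6.2}

\subsubsection{Step 1: lines}
The \emph{points} are the members of $[\Delta]\times\mathbb{F}_q$. The \emph{lines} are the $q^2$ sets
$\{(j,\alpha+j\beta):j\in[\Delta]\}$, where $\alpha,\beta\in\mathbb{F}_q$. Two distinct points lie on
at most one line. A family of pairwise intersecting lines is a \emph{star} if all its members share a
point.

\begin{claim}\label{cl6.1}
There is a set $\mathcal{L}$ of lines with $n/16\le g|\mathcal{L}|\le n$ such that every family of at
least $m$ pairwise intersecting lines of $\mathcal{L}$ is a star.
\end{claim}

\begin{proof}
Keep each line independently with probability $\xi\coloneqq1/(18\Delta^2)$. A pairwise intersecting
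family that is not a star contains three lines with no common point. Every other member meets the
union of these three in at least two points, so there are at most $(3\Delta)^2$ possibilities for it.
Hence the expected number of such families consisting of exactly $m$ kept lines is at most
$q^6(9\Delta^2\xi)^m=q^62^{-m}\le1/\nu$. Any larger such family contains one of size $m$. By
Chebyshev's inequality, with probability at least $1/2$ the number of kept lines is between
$\xi q^2/2$ and $2\xi q^2$. The claim now follows from \eqref{e6.3}.
\end{proof}

\subsubsection{Step 2: roles}
A \emph{role} is a triple $(t,t',y)$, where $t,t'\in[H]$ are distinct and $y\in Z$. Its \emph{type} is
$t$. Let $R_t$ be the set of roles of type $t$, so that $|R_t|=g$. For $t<t'$, the roles $(t,t',y)$
and $(t',t,y')$ are adjacent if $(y,1)$ and $(y',2)$ are adjacent in $G$. There are no other
adjacencies. Thus the roles form disjoint copies $G_{\{t,t'\}}$ of $G$, one for each pair of types,
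and each $R_t$ is independent.

Take disjoint sets $V_\ell$ of size $g$, for $\ell\in\mathcal{L}$, and let $V$ be their union. For
each $\ell\in\mathcal{L}$ and each point $p\in\ell$ we shall choose a type $t(\ell,p)$ and a bijection
from $V_\ell$ onto $R_{t(\ell,p)}$. The image of $v\in V_\ell$ is called the \emph{role of $v$ at $p$}.

\begin{claim}\label{cl6.2}
The choices can be made so that the following holds. For every $W\subseteq V$ with
$|W|\ge2\Delta qg$ there is a point $p$ such that all but at most $\ee z$ roles occur as the role at
$p$ of a vertex of $W$.
\end{claim}

\begin{proof}
First choose all the types $t(\ell,p)$ independently and uniformly. Given an assignment
$\mathbf{t}=(t_p)$ of types to the $\Delta q$ points, call $\ell$ \emph{deficient} for $\mathbf{t}$ if
$t(\ell,p)=t_p$ for fewer than $\Delta/(2H)$ points $p\in\ell$. By the Chernoff bound, a line is
deficient with probability at most $\exp(-\Delta/(8H))\le\nu^{-4}$, independently of the other lines.
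So the probability that some $\mathbf{t}$ has at least $\Delta q$ deficient lines is at most
$(Hq^2\nu^{-4})^{\Delta q}<1$. Fix types for which this does not happen.

Next choose the bijections independently and uniformly, and set $h\coloneqq\Delta qg$. Consider an
assignment $\mathbf{t}$, sets $B_p\subseteq R_{t_p}$ with $|B_p|\ge\ee z/H$, and a set $X$ of $h$
vertices lying on lines that are not deficient for $\mathbf{t}$. Say that a vertex $v\in V_\ell$
\emph{escapes} if, for every $p\in\ell$, its role at $p$ is outside $B_p$. Each $B_p$ has density at
least $\ee/H^2$ in $R_{t_p}$. So, if $t(\ell,p)=t_p$, the roles at $p$ of $X\cap V_\ell$ avoid $B_p$
with probability at most $(1-\ee/H^2)^{|X\cap V_\ell|}$. By \eqref{e6.1}, all vertices of $X$ escape
with probability at most
\[ (1-\ee/H^2)^{h\Delta/(2H)}\le\nu^{-4h}. \]
There are at most $(H2^g)^{\Delta q}\le(2H)^h$ choices for $\mathbf{t}$ and the sets $B_p$. There are
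at most $\binom{q^2g}{h}\le(eq)^h$ choices for $X$. Since $2eHq\nu^{-4}<1$, we can fix bijections for
which none of these events occurs. The deficient lines carry fewer than $h$ vertices, so for every
$\mathbf{t}$ and all sets $B_p$ as above, fewer than $2h$ vertices escape.

Finally, suppose that at every point $p$ more than $\ee z$ roles are missed by $W$. Then at every $p$
the missed roles of some type $t_p$ form a set $B_p$ of size at least $\ee z/H$. All vertices of $W$
escape, and so $|W|<2h$.
\end{proof}

\subsubsection{Step 3: edges}
Define a graph $\Gamma$ on $V$ in which every $V_\ell$ is independent. For $\ell\ne\ell'$, the
vertices $v\in V_\ell$ and $v'\in V_{\ell'}$ are adjacent if
\begin{enumerate}
\item[---] $\ell$ and $\ell'$ are disjoint, or
\item[---] $\ell\cap\ell'=\{p\}$, and the roles of $v$ and $v'$ at $p$ are equal or adjacent.
\end{enumerate}

\subsection{All maximal independent sets are large}

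\begin{lem}\label{l6.3}
Every maximal independent set $I$ of $\Gamma$ has at least $k$ vertices.
\end{lem}

\begin{proof}
By \eqref{e6.2}, it suffices to show that $|I|\ge\ee g$. Let $\mathcal{F}$ be the family of lines
$\ell$ such that $V_\ell$ meets $I$. Its members pairwise intersect.

Suppose first that $\mathcal{F}$ is not a star, so that $|\mathcal{F}|<m$ by Claim \ref{cl6.1}. Fix
$\ell\in\mathcal{F}$. If $\ell'\in\mathcal{F}\setminus\{\ell\}$ meets $\ell$ at $p$, then at most $z$
vertices of $V_\ell$ have a role at $p$ that is adjacent to a role of type $t(\ell',p)$. Discard these
vertices for every $\ell'$. At least $(H-m)z\ge g/2$ vertices of $V_\ell$ remain. By maximality, each
of them either belongs to $I$ or has the same role as some vertex of $I$ at the common point of their
lines. Each vertex of $I$ accounts for at most one vertex of $V_\ell$ in this way. Hence
$|I|\ge g/2\ge\ee g$.

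Now suppose that all lines of $\mathcal{F}$ pass through a point $p$. Let $J$ be the set of roles at
$p$ of the vertices of $I$. It is independent. Call a type \emph{present} if it equals $t(\ell,p)$
for some $\ell\in\mathcal{F}$. By the maximality of $I$, every role of a present type lies in $J$ or
has a neighbor in $J$. Fix a present type $t$, and let $t'\ne t$. If $t'$ is present, then $J$ induces
a maximal independent set of $G_{\{t,t'\}}$, which has at least $\ee z$ members by Theorem
\ref{t1.4}(i). If $t'$ is not present, then $J$ contains all $z$ roles $(t,t',y)$. Summing over $t'$
gives $|I|\ge|J|\ge(H-1)\ee z=\ee g$.
\end{proof}

\subsection{All large sets contain a maximal independent set}

\begin{lem}\label{l6.4}
Every $W\subseteq V$ with $|W|\ge2\Delta qg$ contains a maximal independent set of $\Gamma$.
\end{lem}

\begin{proof}
Let $p$ be the point given by Claim \ref{cl6.2}. By Theorem \ref{t1.4}(ii), each copy $G_{\{t,t'\}}$
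has a maximal independent set consisting of roles that occur at $p$ among the vertices of $W$. Let $J$
be the union of these sets. For each $r\in J$ choose $v_r\in W$ whose role at $p$ is $r$, and set
$I\coloneqq\{v_r:r\in J\}$. Distinct lines through $p$ meet only at $p$, so $I$ is independent.

Let $v\in V_\ell\setminus I$. We show that $v$ has a neighbor in $I$. Suppose first that $p\in\ell$,
and let $r$ be the role of $v$ at $p$. If $r\in J$, then $v_r$ lies on a different line and is
adjacent to $v$. Otherwise $r$ has a neighbor $r'\in J$. The types of $r$ and $r'$ differ, so $v_{r'}$
lies on a different line and is adjacent to $v$.

Now suppose that $p\notin\ell$. Since $J$ meets every copy $G_{\{t,t'\}}$, at most one type is absent
from $J$. So $I$ meets the sets $V_{\ell'}$ of at least $H-1\ge m$ lines $\ell'$ through $p$. These
lines together with $\ell$ do not form a star. By Claim \ref{cl6.1}, one of them is disjoint from
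$\ell$, and any vertex of $I$ on that line is adjacent to $v$.
\end{proof}

\subsection{Completion of the proof}\label{sub6.5}
The graph $\Gamma$ has between $n/16$ and $n$ vertices. Replace each vertex by a clique of between $1$
and $16$ copies, with copies of adjacent vertices adjacent, so that exactly $n$ vertices result. The
maximal independent sets of the new graph are obtained from those of $\Gamma$ by choosing one copy of
each vertex. By Lemmas \ref{l6.3} and \ref{l6.4}, all of them have at least $k$ vertices, and every
set of at least $32\Delta qg$ vertices contains one of them. Passing to the complement and using
\eqref{e6.1}--\eqref{e6.3}, we obtain
\[ f(n,k)\le32\Delta qg\le96\Delta^2\sqrt{ng}=O\big(\sqrt{kn}\,(\log\nu)^{17/2}\big). \]
This proves the upper bound in \eqref{e1.3}.

For completeness we also prove the lower bound, which is due to \cite{EGT92}. Consider an $n$-vertex
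graph with maximum degree $d$ whose maximal cliques all have at least $k$ vertices. The neighborhood
of a vertex contains no maximal clique. Neither does the union of the $k-1$ largest classes of a
proper coloring with $d+1\ge k$ colors. Hence
\[ n-\tau\ge\max\Big\{d,\ \frac{(k-1)n}{d+1}\Big\}\ge\sqrt{(k-1)n}-1, \]
and Theorem \ref{t1.2} follows. \qed

\begin{proof}[Proof of Corollary \emph{\ref{c1.3}}]
If $k\ge c^2n+4$ and $n$ is large, then $\sqrt{(k-1)n}-1>cn$. This gives the upper bound. For the
lower bound, set $\delta\coloneqq c^2/(C'\log^{18}(2/c))$ and $k\coloneqq\lfloor\delta n\rfloor$. For
large $n$ we have $k\ge2$ and
\[ \log(2n/k)\le\log(4/\delta)\le(22+\log C')\log(2/c). \]
By Theorem \ref{t1.2}, it follows that $f(n,k)\le C(22+\log C')^9(C')^{-1/2}\,cn$. This is at most
$cn$ if the absolute constant $C'$ is large enough. Hence $k_c(n)\ge k+1>\delta n$.
\end{proof}

\end{document}
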